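\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\|#1\|}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\CPDL}{\mathsf{CPDL}}
\newcommand{\WPDL}{\mathsf{WPDL}}
\newcommand{\CKs}{\mathsf{CK}^*_\Box}
\newcommand{\CS}{\mathsf{CS4}}
\newcommand{\WS}{\mathsf{WS4}}
\newcommand{\Exp}{\textnormal{\textsc{ExpTime}}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\init}{\mathrm{in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof that Constructive Dynamic Logics are ExpTime-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
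\maketitle

\begin{abstract}
We give a short proof of the theorem of Santiago-Fern\'andez, Fern\'andez-Duque and Joosten~\cite{SFJ} that the constructive dynamic logics $\CPDL$ and $\WPDL$, and their fragments $\CPDL_\Box$ and $\CKs$, are \Exp-complete and have the exponential-size model property. For the upper bounds, we define a constructive model inside each classical model in such a way that every constructive model arises, so that one linear translation and one induction suffice. For the lower bounds, we describe an alternating Turing machine by two axiom schemes which do not mention falsum. This proves hardness at once for every set of formulas between $\CKs$ and classical $\PDL$. The \Exp{} upper bound for $\CS$ and $\WS$ follows.
\end{abstract}

\section{Introduction}

Propositional dynamic logic $\PDL$ has a box and a diamond for each regular program. It has the exponential-size model property, and deciding its validities is \Exp-complete~\cite{FL,Pratt}. Versions over an intuitionistic base go back to Nishimura~\cite{Nishimura}, who worked without diamonds, and to Degen and Werner~\cite{DW}. Afshari et al.~\cite{AGLZ} studied the logic $\CKs$, whose only modalities are $[a]$ and $[a^*]$, and conjectured that it too is \Exp-complete.

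Santiago-Fern\'andez, Fern\'andez-Duque and Joosten~\cite{SFJ} introduced the logic $\CPDL$, with both modalities and all programs, and its variant $\WPDL$, in which $\bot$ is never true. They proved that these logics and the diamond-free fragments $\CPDL_\Box$ and $\CKs$ are \Exp-complete and have the exponential-size model property, which settled the conjecture. Zenger~\cite{Zenger} has since obtained \Exp{} upper bounds for related logics of common knowledge, using cyclic proofs and parity games.

The proof in~\cite{SFJ} goes through three translations. One removes fallible worlds, that is, worlds satisfying $\bot$. A second embeds $\WPDL$ into $\PDL$. The third uses instances of excluded middle to embed into $\CKs$ the classical fragment $\mathsf K^*$ with programs $a$ and $a^*$, which is hard by~\cite{FL}. Altogether there are eight transformations of models, each with an inductive proof that it preserves truth. In this work we replace them by the two independent steps of Figure~\ref{fig}.

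\begin{figure}[h]
\[
\text{alternating machines}\ \xrightarrow[\text{Sec.~\ref{secLower}}]{\theta}\ \CKs,\ \CPDL_\Box,\ \CPDL,\ \WPDL\ \xrightarrow[\text{Sec.~\ref{secUpper}}]{\tau}\ \PDL
\]
\caption{The two reductions.}\label{fig}
\end{figure}

For the upper bounds, we keep the fallible worlds. The conditions on them can be enforced one step at a time, by the program `run $a$ if this respects the conditions, and otherwise stay put'. This turns every classical model into a constructive one, and changes nothing if the model was constructive already. The construction is therefore onto, and a single truth lemma gives both directions of the translation for both logics. On compound expressions our translation is, up to small changes, the G\"odel--Tarski translation of~\cite{SFJ}, which builds on~\cite{DW}. The difference lies in the atomic clauses, where variables are treated as in Friedman's translation~\cite{Friedman}.

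For the lower bounds, we do not simulate classical logic at all. Acceptance by an alternating machine is an inductive definition, and one can follow an inductive definition constructively. Thus an accepted input gives a constructively valid formula, while a rejected input gives a formula with a classical countermodel. There is no need for excluded middle, generated submodels or the removal of fallible worlds. The hardness of $\mathsf K^*$, itself proved by encoding alternating machines, is now a consequence instead of a premise. The description of configurations by variables comes from~\cite{FL}, and the backward propagation of acceptance by Horn rules appears in Kr\"otzsch et al.~\cite{KRH}. That conjunctions and boxes suffice for classical hardness under global assumptions is known from the description logic $\mathcal{FL}_0$~\cite{BBL,Hofmann}. Proving hardness for a whole interval of logics follows Ladner~\cite{Ladner}.

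The theorem is assembled in Corollary~\ref{main}. For completeness, Section~\ref{secS4} derives the application to $\CS$ and $\WS$, using a construction from~\cite{SFJ}. No result of that paper is assumed anywhere. We begin with the only two theorems that we quote.

\subsection{Classical dynamic logic and alternation}

Fix a countably infinite set $\mathrm{Prop}$ of variables $p$ and a non-empty countable set $\Pi_0$ of atomic programs $a$. The formulas and programs of the language $\mathcal L$ are
\begin{align*}
\varphi&::=\bot\mid p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\to\varphi\mid[\alpha]\varphi\mid\dia\alpha\varphi,\\
\alpha&::=a\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*\mid\varphi?.
\end{align*}
We put $\neg\varphi:=\varphi\to\bot$, and $|\varphi|$ is the number of symbols of $\varphi$. For relations on a set $W$, $R;S$ means $R$ followed by $S$, and $R^*$ is the reflexive transitive closure. For $X\subseteq W$, let $\mathrm{Id}_X:=\{(w,w)\mid w\in X\}$ and
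\[
[R]X:=\{w\mid\forall v\,(wRv\Rightarrow v\in X)\},\qquad
\dia RX:=\{w\mid\exists v\in X\ wRv\}.
\]

A \emph{$\PDL$-model} $\mathfrak M=\tuple{W,\rho,\val\cdot}$ assigns a relation $\rho(a)$ on $W$ to each atomic program and a set $\val p\subseteq W$ to each variable. The connectives and $\bot$ are Boolean, the constructors $;$, $\cup$ and ${}^*$ denote the corresponding operations on relations, and
\[
\rho(\varphi?)=\mathrm{Id}_{\val\varphi},\qquad
\val{[\alpha]\varphi}=[\rho(\alpha)]\val\varphi,\qquad
\val{\dia\alpha\varphi}=\dia{\rho(\alpha)}\val\varphi.
\]
In models of any kind, $w\Vdash\varphi$ means $w\in\val\varphi$, and $\varphi$ is \emph{valid} if $\val\varphi=W$. We identify a logic $\Lambda$ with the set of formulas valid in all its models, and write $\Vdash_\Lambda\varphi$ for membership. It has the \emph{exponential-size model property} if each falsifiable $\varphi$ in its language is falsifiable in a model with $2^{O(|\varphi|)}$ worlds.

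\begin{theorem}[Fischer and Ladner~\cite{FL}, Pratt~\cite{Pratt}]\label{thmPDL}
Validity in $\PDL$ belongs to \Exp, and $\PDL$ has the exponential-size model property.
\end{theorem}

We take \emph{alternating Turing machines} in the usual normal form. There is one tape, each state is existential, universal, accepting or rejecting, and each configuration has two moves, numbered $0$ and $1$. In an accepting or rejecting state, both moves do nothing. The \emph{accepted} configurations form the least set which contains those in an accepting state, the existential ones with a successor in the set, and the universal ones with both successors in the set. An input is accepted if its initial configuration is.

\begin{theorem}[Chandra, Kozen and Stockmeyer~\cite{CKS}]\label{thmCKS}
Every language in \Exp{} is accepted by an alternating Turing machine that uses polynomial space.
\end{theorem}

\section{Constructive $\PDL$}

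The definitions in this section are those of~\cite{SFJ}, written with the operators $[R]$ and $\dia R$.\footnote{We correct evident misprints in the clauses for $\vee$ and $\to$. As in the proofs of~\cite{SFJ}, the successor required of a fallible world may depend on the atomic program.}

\begin{definition}\label{defModel}
A \emph{$\CPDL$-model} $\mathcal M=\tuple{W,\peq,\rho,\val\cdot}$ consists of a preorder $\peq$ on $W$, a relation $\rho(a)$ on $W$ for each $a\in\Pi_0$, and a set $\val q\subseteq W$ for each $q\in\mathrm{Prop}\cup\{\bot\}$, such that
\begin{itemize}
\item[\rm(C1)] each $\val q$ is upward closed under $\peq$;
\item[\rm(C2)] $\val\bot\subseteq\val p$ for each variable $p$;
\item[\rm(C3)] for $w\in\val\bot$ and $a\in\Pi_0$, the $\rho(a)$-successors of $w$ form a non-empty subset of $\val\bot$.
\end{itemize}
It is a \emph{$\WPDL$-model} if $\val\bot=\varnothing$.
\end{definition}

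Each program has two readings, one under boxes and one under diamonds. Both $R_\Box$ and $R_\Diamond$ commute with $;$ and $\cup$, and
\begin{align*}
R_\Box(a)&:={\peq};\rho(a), & R_\Diamond(a)&:=\rho(a),\\
R_\Box(\alpha^*)&:={\peq}\cup R_\Box(\alpha)^*, & R_\Diamond(\alpha^*)&:=R_\Diamond(\alpha)^*,\\
R_\Box(\varphi?)&:={\peq};\mathrm{Id}_{\val\varphi}, & R_\Diamond(\varphi?)&:=\mathrm{Id}_{\val\varphi}.
\end{align*}
Conjunction and disjunction denote intersection and union, and
\begin{align*}
\val{\varphi\to\psi}&:=[\peq]\big((W\setminus\val\varphi)\cup\val\psi\big),\\
\val{[\alpha]\varphi}&:=[\peq][R_\Box(\alpha)]\val\varphi,\\
\val{\dia\alpha\varphi}&:=[\peq]\dia{R_\Diamond(\alpha)}\val\varphi.
\end{align*}

The two classes of models determine the logics $\CPDL$ and $\WPDL$. The diamond-free formulas in $\CPDL$ form $\CPDL_\Box$. Those whose only modalities are $[a]$ and $[a^*]$, for one fixed $a$, form $\CKs$. When $\peq$ is the identity and $\val\bot$ is empty, the clauses above are the classical ones. Hence
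\begin{equation}\label{chain}
\CKs\subseteq\CPDL_\Box\subseteq\CPDL\subseteq\WPDL\subseteq\PDL.
\end{equation}

We need one standard fact, namely that $[a^*]$ ranges over all reachable worlds.

\begin{lemma}\label{lemMaster}
In any $\CPDL$-model, $\val{[a^*]\varphi}=[T]\val\varphi$, where $T:=({\peq}\cup\rho(a))^*$.
\end{lemma}

\begin{proof}
The set $\val\varphi$ is upward closed, since it is built by unions and intersections from the sets in (C1) and sets of the form $[\peq]X$. So $\val\varphi=[\peq]\val\varphi$, and $\val{[a^*]\varphi}=[{\peq};R_\Box(a^*);{\peq}]\val\varphi$. The relation in brackets is clearly contained in $T$. It also contains $({\peq};\rho(a))^*;{\peq}$, which equals $T$, as one sees by cutting a path after each $\rho(a)$-step.
\end{proof}

\section{Translating $\CPDL$ and $\WPDL$ into $\PDL$}\label{secUpper}

Fix $\Lambda\in\{\CPDL,\WPDL\}$. In this section the classical language and its models have one extra atomic program $i$ and one extra variable $f$. The program $i^*$ will define $\peq$, and the fallible worlds will be defined by
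\[
F:=[i^*]f\quad\text{if }\Lambda=\CPDL,\qquad\qquad F:=\bot\quad\text{if }\Lambda=\WPDL.
\]
Condition (C3) at a given world is then expressed by
\[
G_a:=F\to(\dia aF\wedge[a]F).
\]
Where $G_a$ fails, we replace the outgoing $a$-arrows by a loop.

\begin{definition}\label{defTau}
The classical formula $\tau(\varphi)$ and programs $\alpha^\Box$, $\alpha^\Diamond$ are defined by simultaneous recursion. The atomic clauses are
\[
\tau(\bot):=F,\qquad\tau(p):=F\vee[i^*]p,\qquad a^\Diamond:=(G_a?;a)\cup(\neg G_a)?.
\]
The other clauses transcribe the semantics. The map $\tau$ commutes with $\wedge$ and $\vee$, both program translations commute with $;$ and $\cup$, and
\begin{align*}
a^\Box&:=i^*;a^\Diamond, & \tau(\varphi\to\psi)&:=[i^*](\tau(\varphi)\to\tau(\psi)),\\
(\alpha^*)^\Box&:=i^*\cup(\alpha^\Box)^*, & \tau([\alpha]\varphi)&:=[i^*][\alpha^\Box]\tau(\varphi),\\
(\alpha^*)^\Diamond&:=(\alpha^\Diamond)^*, & \tau(\dia\alpha\varphi)&:=[i^*]\dia{\alpha^\Diamond}\tau(\varphi),\\
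(\varphi?)^\Box&:=i^*;\tau(\varphi)?, & (\varphi?)^\Diamond&:=\tau(\varphi)?.
\end{align*}
\end{definition}

Each clause translates each immediate constituent once and adds a bounded number of symbols. Thus $|\tau(\varphi)|=O(|\varphi|)$, and $\tau$ is computable in polynomial time.

Given a $\PDL$-model $\mathfrak M=\tuple{W,\rho,\val\cdot}$, define $\mathfrak M^\Lambda:=\tuple{W,\rho(i^*),\rho^\Lambda,\val\cdot^\Lambda}$ by
\[
\rho^\Lambda(a):=\rho(a^\Diamond)\quad(a\in\Pi_0),\qquad
\val q^\Lambda:=\val{\tau(q)}\quad(q\in\mathrm{Prop}\cup\{\bot\}).
\]

\begin{lemma}\label{lemOnto}
The $\Lambda$-models are exactly the structures of the form $\mathfrak M^\Lambda$.
\end{lemma}

\begin{proof}
The relation $\rho(i^*)$ is a preorder under which $\val F$ and $\val{[i^*]p}$ are upward closed, so $\mathfrak M^\Lambda$ satisfies (C1). The disjunct $F$ in $\tau(p)$ gives (C2). For (C3), let $w\in\val F$. If $G_a$ holds at $w$, then the $a^\Diamond$-successors of $w$ are its $a$-successors, and $G_a$ says that these form a non-empty subset of $\val F$. Otherwise the only $a^\Diamond$-successor is $w$ itself. Finally, $\val F$ is empty if $\Lambda=\WPDL$.

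Conversely, turn a $\Lambda$-model $\mathcal M$ into a $\PDL$-model $\mathfrak M$ by setting $\rho(i):={\peq}$ and $\val f:=\val\bot^{\mathcal M}$, and keeping the other variables and atomic programs. Then $\rho(i^*)={\peq}$. By (C1), $\val F=\val\bot^{\mathcal M}$, both sets being empty if $\Lambda=\WPDL$. By (C1) and (C2), $\val{\tau(p)}=\val p$. By (C3), $G_a$ holds everywhere, so $\rho(a^\Diamond)=\rho(a)$. Hence $\mathfrak M^\Lambda=\mathcal M$.
\end{proof}

\begin{proposition}\label{propTruth}
For every $\PDL$-model $\mathfrak M$, all $\varphi$ and $\alpha$ of $\mathcal L$, and $\circ\in\{\Box,\Diamond\}$,
\[
\val\varphi^{\mathfrak M^\Lambda}=\val{\tau(\varphi)}^{\mathfrak M}
\qquad\text{and}\qquad
R_\circ^{\mathfrak M^\Lambda}(\alpha)=\rho^{\mathfrak M}(\alpha^\circ).
\]
\end{proposition}

\begin{proof}
Use simultaneous induction. For $\bot$, $p$ and $R_\Diamond(a)$, the claim is the definition of $\mathfrak M^\Lambda$. Every other clause of Definition~\ref{defTau}, evaluated in $\mathfrak M$, is literally the corresponding constructive clause, because $\rho(i^*)$ is the preorder of $\mathfrak M^\Lambda$.
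\end{proof}

\begin{theorem}\label{thmTau}
For every $\varphi\in\mathcal L$, $\Vdash_\Lambda\varphi$ iff $\Vdash_\PDL\tau(\varphi)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemOnto}, $\Vdash_\Lambda\varphi$ iff $\varphi$ is valid in every $\mathfrak M^\Lambda$. By Proposition~\ref{propTruth}, this holds iff $\tau(\varphi)$ is valid in every $\mathfrak M$.
\end{proof}

\subsection{Upper bounds}

\begin{theorem}\label{thmUpper}
Each of $\CPDL$, $\WPDL$, $\CPDL_\Box$ and $\CKs$ belongs to \Exp{} and has the exponential-size model property.
\end{theorem}

\begin{proof}
It suffices to treat $\Lambda\in\{\CPDL,\WPDL\}$, since the other two logics are syntactic fragments of $\CPDL$. The time bound follows from Theorems~\ref{thmTau} and~\ref{thmPDL}. By the same theorems, if $\varphi$ is falsifiable, then $\tau(\varphi)$ is falsified in some $\mathfrak M$ with $2^{O(|\varphi|)}$ worlds. The $\Lambda$-model $\mathfrak M^\Lambda$ has the same worlds, and it falsifies $\varphi$ by Proposition~\ref{propTruth}.
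\end{proof}

Satisfiable formulas have models of the same size. Indeed, if $\varphi$ holds at a world of a $\Lambda$-model, then $\tau(\varphi)$ is satisfiable by Lemma~\ref{lemOnto} and Proposition~\ref{propTruth}, and we take $\mathfrak M^\Lambda$ for a small model $\mathfrak M$ of $\tau(\varphi)$. If the witnessing world is required to be infallible, use $\tau(\varphi)\wedge\neg F$ instead.

\section{Translating alternating machines into $\CKs$}\label{secLower}

Fix an alternating machine $M$ that uses polynomial space, with state set $Q$ and tape alphabet $\Sigma$. For an input $x$, take $n\geq3$, given by a polynomial in $|x|$, such that the input and all visited cells lie among the cells $1,\dots,n$. A configuration is a word $c\in\Delta^n$ over $\Delta:=\Sigma\cup(Q\times\Sigma)$, in which the scanned cell carries the state. The initial configuration is denoted $\init(x)$.

A move changes each cell according to its own content and that of its two neighbours. So there are maps $\delta_0,\delta_1\colon\Delta^3\to\Delta$, depending only on $M$, such that the result $c^d$ of move $d\in\{0,1\}$ is given by
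\begin{equation}\label{step}
c^d_j=\delta_d(c_{j-1},c_j,c_{j+1}).
\end{equation}
Cell indices are read modulo $n$, which is harmless because the head never crosses either end. We use \eqref{step} to define $c^d$ for all words $c\in\Delta^n$.

Say that $D\subseteq\{0,1\}$ \emph{suffices for} $s\in\Delta$ if $s$ carries an accepting state and $|D|=0$, an existential state and $|D|=1$, or a universal state and $|D|=2$. Let $\Acc$ be the least $X\subseteq\Delta^n$ such that
\begin{equation}\label{rule}
\text{if $D$ suffices for some $c_j$, and $c^d\in X$ for all $d\in D$, then $c\in X$.}
\end{equation}
On the configurations reachable from $\init(x)$, this is the definition of acceptance. Hence $M$ accepts $x$ iff $\init(x)\in\Acc$.

Our formula states \eqref{step} and \eqref{rule}, and nothing more. In particular, it need not say that a cell has a unique content, or that successors exist. It uses variables $p_{j,s}$ for `cell $j$ contains $s$', $m_d$ for `the last move was $d$', and $g$ for `accepted'.

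\begin{definition}
Put $N_d\psi:=[a](m_d\to\psi)$ and $\chi_c:=\bigwedge_jp_{j,c_j}$. Let $\Gamma$ consist of the formulas
\begin{align}
p_{j-1,r}\wedge p_{j,s}\wedge p_{j+1,t}&\ \to\ N_d\,p_{j,\delta_d(r,s,t)},\tag{Move}\label{move}\\
p_{j,s}\wedge\textstyle\bigwedge_{d\in D}N_d\,g&\ \to\ g,\tag{Accept}\label{accept}
\end{align}
for all cells $j$, all $r,s,t\in\Delta$, both moves $d$, and all $D$ that suffice for $s$. If $D$ is empty, the second antecedent is just $p_{j,s}$. Define
\[
\theta(x):=\Big(\chi_{\init(x)}\wedge[a^*]\textstyle\bigwedge\Gamma\Big)\to g.
\]
\end{definition}

Since $\Delta$ is fixed, $|\theta(x)|=O(n)$, and $\theta$ is computable in polynomial time. For a rejected input, the graph of configurations is a countermodel.

\begin{proposition}\label{propReject}
If $M$ does not accept $x$, then $\nVdash_\PDL\theta(x)$.
\end{proposition}

\begin{proof}
Take the classical model on $\Delta^n\times\{0,1\}$ in which the $a$-successors of $(c,e)$ are $(c^0,0)$ and $(c^1,1)$. At $(c,e)$, let $p_{j,s}$ hold iff $c_j=s$, let $m_d$ hold iff $d=e$, and let $g$ hold iff $c\in\Acc$. Then $N_d\psi$ holds at $(c,e)$ iff $\psi$ holds at $(c^d,d)$. So \eqref{move} holds everywhere by \eqref{step}, and \eqref{accept} holds everywhere by \eqref{rule}. Thus $(\init(x),0)$ satisfies the antecedent of $\theta(x)$, but not $g$.
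\end{proof}

For an accepted input, we follow the definition of $\Acc$ inside an arbitrary constructive model.

\begin{proposition}\label{propAccept}
If $M$ accepts $x$, then $\Vdash_{\CKs}\theta(x)$.
\end{proposition}

\begin{proof}
Let $w$ be a world of a $\CPDL$-model that satisfies the antecedent of $\theta(x)$. We must show that $w\Vdash g$. By Lemma~\ref{lemMaster}, $\Gamma$ holds throughout $U:=\{u\mid wTu\}$. Call $v$ a \emph{$d$-successor} of $u$ if $u\mathrel{({\peq};\rho(a);{\peq})}v$ and $v\Vdash m_d$. By the clauses for $[a]$ and $\to$, $u\Vdash N_d\psi$ iff $\psi$ holds at every $d$-successor of $u$. Consider
\[
X:=\{c\in\Delta^n\mid\text{every $u\in U$ that satisfies $\chi_c$ satisfies $g$}\}.
\]

We check that $X$ obeys \eqref{rule}. Suppose that $D$ suffices for $c_j$, that $c^d\in X$ for all $d\in D$, and that $u\in U$ satisfies $\chi_c$. Let $d\in D$. Every $d$-successor of $u$ lies in $U$ and satisfies $\chi_{c^d}$ by \eqref{move}, so it satisfies $g$. Hence $u\Vdash N_dg$ for all $d\in D$, and \eqref{accept} gives $u\Vdash g$. This shows that $c\in X$.

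It follows that $\Acc\subseteq X$, so $\init(x)\in X$. As $w\in U$ and $w\Vdash\chi_{\init(x)}$, we get $w\Vdash g$.
\end{proof}

\begin{theorem}\label{thmLower}
Every set of formulas $\Lambda$ with $\CKs\subseteq\Lambda\subseteq\PDL$ is \Exp-hard under polynomial-time many-one reductions.
\end{theorem}

\begin{proof}
Given a language in \Exp, choose $M$ for it by Theorem~\ref{thmCKS}. By Propositions~\ref{propReject} and~\ref{propAccept}, $M$ accepts $x$ iff $\theta(x)\in\Lambda$.
\end{proof}

Together with \eqref{chain} and Theorem~\ref{thmUpper}, this proves the theorem of~\cite{SFJ}.

\begin{corollary}\label{main}
Each of $\CPDL$, $\WPDL$, $\CPDL_\Box$ and $\CKs$ has an \Exp-complete validity problem and the exponential-size model property.
\end{corollary}

\section{An application: $\CS$ and $\WS$}\label{secS4}

A \emph{$\CS$-model}~\cite{AMPR} is a structure $\tuple{W,\peq,R,\val\cdot}$ as in Definition~\ref{defModel}, with a single modal relation $R$ which is a preorder and is \emph{confluent}, meaning that $(R;{\peq})\subseteq({\peq};R)$. It is a \emph{$\WS$-model} if $\val\bot=\varnothing$. The language has two modalities, interpreted by
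\[
\val{\Box\varphi}:=[{\peq};R]\val\varphi,\qquad\val{\Diamond\varphi}:=[\peq]\dia R\val\varphi.
\]
Let $\kappa$ rewrite $\Box$ as $[a^*]$ and $\Diamond$ as $\dia{a^*}$. Both $\kappa$ and the doubling of worlds below are taken from~\cite{SFJ}; Lemma~\ref{lemMaster} only shortens the verification.

\begin{theorem}
For every modal formula $\varphi$, $\Vdash_\CS\varphi$ iff $\Vdash_\CPDL\kappa(\varphi)$, and $\Vdash_\WS\varphi$ iff $\Vdash_\WPDL\kappa(\varphi)$. Consequently, $\CS$ and $\WS$ belong to \Exp.
\end{theorem}

\begin{proof}
We transfer countermodels in both directions. Both constructions preserve $\val\bot=\varnothing$, and the last claim then follows from Theorem~\ref{thmUpper}.

View a $\CS$-model as a $\CPDL$-model in which every atomic program denotes $R$. By confluence, ${\peq};R$ is transitive, so it equals $T$. Also $R^*=R$. Induction and Lemma~\ref{lemMaster} now give $\val\varphi=\val{\kappa(\varphi)}$.

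Conversely, given a $\CPDL$-model, take the worlds $W\times\{0,1\}$, and let the valuation and the preorder $\peq'$ ignore the second coordinate. Put
\[
(w,0)\,R'\,(v,k)\iff k=0\text{ and }w\,\rho(a)^*\,v,\qquad\quad
(w,1)\,R'\,(v,k)\iff wTv.
\]
Every step along $\peq'$ or $R'$ projects to a $T$-step. So the end of any path of such steps from $(w,e)$ is an $R'$-successor of $(w,1)$. Since $(w,e)\peq'(w,1)$, this gives confluence. It also gives transitivity of $R'$ at the worlds $(w,1)$, and transitivity at the worlds $(w,0)$ is clear. Moreover $R'$ is reflexive and $\val\bot$ is closed under $T$, which gives (C3). Conditions (C1) and (C2) are inherited, so we have a $\CS$-model.

We show by induction that $(w,e)\Vdash\varphi$ iff $w\Vdash\kappa(\varphi)$. The propositional cases are immediate. The $({\peq'};R')$-successors of $(w,e)$ are exactly the $(v,k)$ with $wTv$, so Lemma~\ref{lemMaster} settles the case of $\Box$. Suppose that $w\Vdash\dia{a^*}\kappa(\psi)$ and $(w,e)\peq'(v,k)$. Then $v\,\rho(a)^*\,u$ for some $u\Vdash\kappa(\psi)$, and $(u,0)$ is an $R'$-successor of $(v,k)$ that satisfies $\psi$. Conversely, suppose that $(w,e)\Vdash\Diamond\psi$ and $w\peq v$. Then $(v,0)$ has an $R'$-successor $(u,0)$ that satisfies $\psi$, so $v\,\rho(a)^*\,u$ and $u\Vdash\kappa(\psi)$.
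\end{proof}

\section{Concluding remarks}

The argument gives a little more than Corollary~\ref{main}. The translation of $\CPDL$ into $\PDL$ is linear, and its clauses do not depend on the formula being translated. Hardness holds already for formulas built from variables using $\wedge$, $\to$, $[a]$ and a single occurrence of $[a^*]$. Finally, Theorem~\ref{thmLower} applies to any other constructive reading of dynamic logic which contains $\CKs$ and is classically sound, whatever its treatment of diamonds.

\begin{thebibliography}{99}

\bibitem{AGLZ} B.~Afshari, L.~Grotenhuis, G.~E. Leigh and L.~Zenger. Intuitionistic master modality. In \emph{Advances in Modal Logic} 15, 19--40, 2024.

\bibitem{AMPR} N.~Alechina, M.~Mendler, V.~de~Paiva and E.~Ritter. Categorical and Kripke semantics for constructive S4 modal logic. In \emph{Computer Science Logic}, LNCS 2142, 2001.

\bibitem{BBL} F.~Baader, S.~Brandt and C.~Lutz. Pushing the $\mathcal{EL}$ envelope. In \emph{Proceedings of IJCAI}, 2005.

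\bibitem{CKS} A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer. Alternation. \emph{Journal of the ACM} 28(1):114--133, 1981.

\bibitem{DW} J.~W. Degen and J.~M. Werner. Towards intuitionistic dynamic logic. \emph{Logic and Logical Philosophy} 15, 2006.

\bibitem{FL} M.~J. Fischer and R.~E. Ladner. Propositional dynamic logic of regular programs. \emph{Journal of Computer and System Sciences} 18(2):194--211, 1979.

\bibitem{Friedman} H.~Friedman. Classically and intuitionistically provably recursive functions. In \emph{Higher Set Theory}, Lecture Notes in Mathematics 669, 1978.

\bibitem{Hofmann} M.~Hofmann. Proof-theoretic approach to description-logic. In \emph{Proceedings of LICS}, 2005.

\bibitem{KRH} M.~Kr\"otzsch, S.~Rudolph and P.~Hitzler. Complexities of Horn description logics. \emph{ACM Transactions on Computational Logic} 14(1), 2013.

\bibitem{Ladner} R.~E. Ladner. The computational complexity of provability in systems of modal propositional logic. \emph{SIAM Journal on Computing} 6(3):467--480, 1977.

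\bibitem{Nishimura} H.~Nishimura. Semantical analysis of constructive PDL. \emph{Publications of the Research Institute for Mathematical Sciences} 18, 1982.

\bibitem{Pratt} V.~R. Pratt. A near-optimal method for reasoning about action. \emph{Journal of Computer and System Sciences} 20(2):231--254, 1980.

\bibitem{SFJ} S.~Santiago-Fern\'andez, D.~Fern\'andez-Duque and J.~J. Joosten. G\"odel-Tarski translation for constructive logics with transitive closure. arXiv preprint, March 2026.

\bibitem{Zenger} L.~Zenger. Intuitionistic common knowledge. arXiv:2605.00523, 2026.

\end{thebibliography}

\end{document}
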